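\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\greedy}{\textbf{greedy}}
\newcommand{\cover}{\textbf{cover}}
\newcommand{\grow}{\textbf{grow}}

\title{Optimal Bounds for Active-Learning a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subseteq\R^d$ be a set of $n$ points, and let $C$ be a convex body that
can be accessed only through a separation oracle. The goal is to find
$P\cap C$ with few queries. Every algorithm needs at least $\sigma$ queries,
where $\sigma$, the separation price, is the size of the smallest certificate
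for the answer. We give a deterministic algorithm that uses
$O(\sigma\log(2n/\sigma))$ queries in two and three dimensions, and we prove
that this is optimal. The previous bounds, due to Har-Peled, Jones and Rahul,
were $O(\sigma\log^2 n)$ in 2D, and $O(h\log n)$ in 2D and 3D, where
$h\geq\sigma/2$ is the largest number of points of $P$ in convex position.

We also show that the result cannot be extended beyond three dimensions: for
$d\geq4$, every algorithm needs $\Omega(\sigma^{\lfloor d/2\rfloor})$ queries on
some instance. For points on a grid of polynomial size, we match this bound up
to polylogarithmic factors in every fixed dimension. For arbitrary points,
$\sigma^{O(d^2)}\log n$ queries suffice. In terms of $h$, the optimal bound is
$\Theta(h\log(2n/h))$ in every dimension.
\end{abstract}

\section{Introduction}

\subsection{Background}

\paragraph{Active learning.}
When labels are expensive, a learner would like to ask for a few of them and
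deduce the rest. If it may also ask about points that are not in the data
\cite{Ang87}, then the savings can be exponential.

\paragraph{Learning convex regions.}
Convex sets have unbounded VC-dimension, so no such savings are possible for all
inputs. Convexity still permits two kinds of deduction. A point in the convex
hull of positive examples is positive, and a point in a halfspace that misses the
region is negative. The question is how well a learner can exploit these
deductions without knowing in advance which of them will be useful.

\subsection{Problem and motivation}

\paragraph{The problem.}
The input is a set $P$ of $n\geq2$ points in $\R^d$, for a constant $d\geq 2$. A
convex body $C$ (compact, with nonempty interior) is hidden. On a query
$q\in\R^d$, the oracle either confirms that $q\in C$, or returns a closed
halfspace of its choice that contains $q$ and is disjoint from $C$. An algorithm
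must output $P\cap C$, and its cost is the number of queries. Randomized
algorithms must always be correct, and are charged their expected cost.

\paragraph{Measuring the difficulty of an instance.}
Har-Peled, Jones and Rahul \cite{HJR} introduced this problem, together with two
parameters. The \emph{index} $h$ is the size of the largest subset of $P$ in
convex position. The \emph{separation price} is $\sigma=a+b$, where
\begin{itemize}[nosep]
\item $a$ is the least number of points of $C$ whose convex hull contains
$P\cap C$, and
\item $b$ is the least number of halfspaces disjoint from $C$ that cover
$P\setminus C$.
\end{itemize}
(In \cite{HJR} these two ``fences'' are required to be bounded and
full-dimensional, which adds $O(1)$ to $\sigma$.) One has
$1\leq\sigma\leq\min(n,2h)$, and $\sigma$ can be constant when $h=n$. No
algorithm makes fewer than $\sigma$ queries, even one designed for the instance at
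hand. A bound close to $\sigma$ is therefore a form of instance optimality.

\subsection{Previous work}

Har-Peled et al.\ \cite{HJR} proved that a greedy algorithm makes $O(h\log n)$
queries for $d=2,3$, and that a second algorithm makes $O(\sigma\log^2n)$ queries
for $d=2$. They obtained a single logarithmic factor for the planar problems of
verifying that all points are inside, or that all are outside. Their first three
open problems ask for an improvement of the factor $\log^2n$, for a nearly
instance-optimal algorithm in 3D, and for results when $d\geq4$. We know of no
later progress on these questions.

They also observed that the inference dimension framework of Kane et al.\
\cite{KLMZ} yields a randomized algorithm with $O(h\log n)$ queries. This is
stated in \cite{HJR} for the plane, but the argument works in any dimension.
Ashur and Har-Peled \cite{AH} studied related problems, including linear
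programming with a separation oracle and covering by monochromatic balls.

\subsection{Our results}

Throughout, $m=\lfloor d/2\rfloor$, logarithms are in base two, and hidden
constants depend only on $d$.

\begin{enumerate}[label=(\Alph*)]
\item For $d=2,3$, we give a deterministic polynomial-time algorithm that makes
$O(\sigma\log(2n/\sigma))$ queries, without knowing $\sigma$. See
Theorem~\ref{thm:main}. This improves both the $O(h\log n)$ and the
$O(\sigma\log^2n)$ bounds of \cite{HJR}, and answers their first two questions.
The bound is optimal over the whole range of $\sigma$, even for randomized
algorithms, see Theorem~\ref{thm:lb:plane}.

\item In every dimension, $O(h\log(2n/h))$ queries suffice deterministically, and
this too is optimal. This is a short application of $\varepsilon$-nets, and the
algorithm is not computationally efficient. See Theorem~\ref{thm:index}.

\item One would like (A) to hold in every dimension. We prove that it fails for
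all $d\geq4$: there are instances with $\sigma=O(n^{1/m})$ on which every point
must be queried. See Theorem~\ref{thm:lb:high}. Thus, instance optimality up to
polylogarithmic factors is possible if and only if $d\leq3$.

\item The points in (C) have polynomially bounded integer coordinates. For all
such inputs we give a randomized algorithm with $O(\sigma^m\log^{d+1}n)$
queries, so the exponent $\lfloor d/2\rfloor$ is the correct one. See
Theorem~\ref{thm:spread}, which allows real coordinates and depends
polylogarithmically on a spread parameter.

\item With no assumption on $P$, we show that $O(\sigma^{dm}\log n)$ queries
suffice, see Theorem~\ref{thm:poly}. We do not determine the exponent for
$d\geq4$ and unbounded spread.
\end{enumerate}

The algorithm in (A) alternates between two operations. The first is the greedy
step of \cite{HJR}, which we use only to make the outside points a small minority.
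The second is a batch of $O(\sigma)$ queries that then certifies half of the
remaining points, wherever the vertices of the inner fence happen to be.

\section{An optimal algorithm in two and three dimensions}

\subsection{Preliminaries}

This subsection applies to every $d$. No general position is assumed. A halfspace
may be open or closed, it \emph{avoids} a set if it is disjoint from it, and
$\CH(X)$ denotes the convex hull of $X$.

At any time, $B$ is the set of queries that were reported to be inside $C$. A
point of $P$ is \emph{classified} if it lies in $\CH(B)$ or in a halfspace returned
by the oracle, and $U$ is the set of unclassified points. Both sets are updated
after every query. The following facts are essentially from \cite{HJR}.

\begin{lemma}\label{lem:cert}
A correct algorithm can stop only when $U=\varnothing$, and hence it makes at
least $\sigma$ queries. Furthermore, $\sigma\leq2h$.
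\end{lemma}
\begin{proof}
Suppose that $p\in U$. Take a closed halfspace $G$ that contains $B$, misses $p$,
and meets the interior of $C$. The bodies $C\cap G$ and $\CH(C\cup\{p\})$ are
consistent with all the answers, and they disagree on $p$. Once $U=\varnothing$,
there have been at least $a$ inside answers and at least $b$ outside answers.

The vertices of $\CH(P\cap C)$ show that $a\leq h$. In a minimum cover of
$P\setminus C$, each halfspace has a point covered by no other. These points are
in convex position, so $b\leq h$.
\end{proof}

Every finite nonempty $S\subseteq\R^d$ has a \emph{centerpoint} $c\in\CH(S)$:
each halfspace containing $c$ contains at least $|S|/(d+1)$ points of $S$
\cite{Mat02}. We also need the shallow packing lemma for halfspaces, in the case
where the separation is proportional to the size of the sets.

\begin{lemma}[\cite{DEG,Mus}]\label{lem:pack}
Fix $\gamma>0$. Let $X\subseteq\R^d$ be finite, and let $t\geq1$. Consider a
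family of subsets of $X$, each cut out by a halfspace and of size at most $t$, any
two of which have a symmetric difference of size at least $\gamma t$. The family
has $O((1+|X|/t)^m)$ members.
\end{lemma}

The lemma covers degenerate sets, since a subset cut out by a halfspace survives
a small perturbation of $X$. We use it to build nets made of deep points. Packing
arguments of this kind are standard for $\varepsilon$-nets \cite{HKSS}, and related
nets of centerpoints appear in \cite{HJ}.

\begin{lemma}\label{lem:net}
For a finite $X\subseteq\R^d$ and an integer $t\geq1$, there is a set $N$ of
$O((1+|X|/t)^m)$ points, called a \emph{deep net} for $(X,t)$, such that
\begin{enumerate}[label=(\roman*),nosep]
\item a halfspace that meets $N$ contains more than $t$ points of $X$, and
\item a halfspace that avoids $N$ contains at most $(d+1)t$ points of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
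Start with $N=\varnothing$. As long as some halfspace violates (ii), perturb and
shrink it, keeping it disjoint from $N$, until it cuts out a set $S$ of exactly
$(d+1)t+1$ points of $X$. Add a centerpoint $c$ of $S$ to $N$. Property (i) holds
by the choice of $c$. The complement of each later halfspace contains $c$, and
therefore contains more than $t$ points of $S$. Lemma~\ref{lem:pack} now bounds the
number of steps.
\end{proof}

\begin{definition}
The \emph{load} is the largest number of points of $U$ in a halfspace that avoids
$B$.
\end{definition}

The load never increases, and it is zero exactly when $U=\varnothing$. A halfspace
that avoids $C$ also avoids $B$, so
\begin{equation}\label{eq:out}
\text{if the load is at most $t$, then}\quad |U\setminus C|\leq bt.
\end{equation}

\subsection{Operations}

\paragraph{The operation \greedy.}
Choose a halfspace that realizes the load, and query a centerpoint of the points
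of $U$ in it. This is the step of \cite{HJR}, and it is defined for every $d$.

\paragraph{The operation $\cover(t)$.}
Here $d\leq3$ and $t$ is a positive integer. Let $r=|U|/t$. If $r\leq16$, do
nothing. Otherwise, compute a deep net $N$ for $(U,4t)$. It is nonempty and has
$O(r)$ points. Since $d\leq3$, the complement of $\CH(N)$ is the union of a family
$T$ of at most $c_1r$ open halfspaces, for a constant $c_1$. By
Lemma~\ref{lem:net}(ii),
\begin{equation}\label{eq:test}
\text{every halfspace of $T$ contains at most $16t$ points of $U$.}
\end{equation}
Fix a closed box containing $U$, and consider the hyperplanes that bound the box or
a member of $T$. A \emph{corner} is a point of the box that is the unique common
point of $d$ of these hyperplanes. The \emph{level} of a point is the number of
halfspaces of $T$ that contain it. The operation queries all corners of level at
most $\ell=64c_1$.

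\medskip
The family $T$ plays the role of the test sets in Matou\v{s}ek's shallow partitions
\cite{Mat92b}. Those partitions have logarithmic crossing number. We avoid this
loss by serving only the points of constant level.

\subsection{The algorithm}\label{sec:alg}

The algorithm maintains an upper bound $t$ on the load. Initially, $t$ is the
smallest power of two that is at least $n$. While $U\neq\varnothing$, it performs
the following \emph{round}.
\begin{enumerate}[label=\Alph*.,nosep]
\item Run $\cover(t)$.
\item If step A classified fewer than half of the points of $U$, then run \greedy{}
until the load is at most $t/2$, and set $t\leftarrow t/2$.
\end{enumerate}
If $t$ reaches $1/2$, then $U$ is empty. So $t$ is a positive integer at the start
of every round.

\subsection{Analysis}

We first bound the cost of the two operations.

\begin{lemma}\label{lem:greedy}
Let $d$ be arbitrary. Suppose that at some moment $U=U_0$ and the load is at most
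$t$, where $t\geq1$. From then on, \greedy{} is run $O((1+|U_0|/t)^m)$ times while
the load exceeds $t/2$, whatever other queries are made in between.
\end{lemma}
\begin{proof}
Let $H_i$ be the halfspace of the $i$th such step, let $S_i$ be the set of points
in $H_i$ that are unclassified at that time, and let $q_i$ be the queried
centerpoint. Every halfspace containing $q_i$ contains more than $t/(2d+2)$ points
of $S_i$.

If $q_i\notin C$, then that many points leave $U$. This happens $O(|U_0|/t)$ times.
If $q_i\in C$, then $q_i$ joins $B$, so it lies in the complement of $H_j$ for all
$j>i$. Hence $|(H_i\cap U_0)\setminus H_j|>t/(2d+2)$. Also, $|H_i\cap U_0|\leq t$,
because $H_i$ avoids the set $B$ of the initial moment. Lemma~\ref{lem:pack},
applied to the sets $H_i\cap U_0$, bounds the number of these steps.
\end{proof}

\begin{lemma}\label{lem:cover:cost}
The operation $\cover(t)$ makes $O(|U|/t)$ queries.
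\end{lemma}
\begin{proof}
We use the Clarkson--Shor argument \cite{CS}. Select each member of $T$
independently with probability $1/2$, and remove the selected halfspaces from the
box. What remains is a polytope defined by $O(r)$ inequalities. As $d\leq3$, it has
$O(r)$ vertices. A corner of level at most $\ell$ is one of these vertices whenever
the at most $d$ halfspaces that define it are selected and those that contain it are
not. These two groups are disjoint, since the halfspaces are open. The event thus
has probability at least $2^{-d-\ell}$, and there are $O(r)$ such corners.
\end{proof}

A facet of the optimal inner fence might have many outside points beyond it. The
next lemma repairs this by adding $O(1+b)$ vertices. The resulting polytope is used
only in the analysis.

\begin{lemma}\label{lem:fence}
Let $d\leq3$, and let the load be at most $t$, for an integer $t\geq1$. There is a
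polytope $F\subseteq C$, which is an intersection of $O(\sigma)$ closed halfspaces,
such that every halfspace avoiding $F$ contains at most $4t$ points of $U$.
\end{lemma}
\begin{proof}
Let $Y=U\setminus C$, and let $N_Y$ be a deep net for $(Y,t)$. By \eqref{eq:out},
it has $O(1+b)$ points. A point of $N_Y$ outside $\CH(B)$ would lie in a halfspace
that avoids $B$. By Lemma~\ref{lem:net}(i), this halfspace would contain more than
$t$ points of $U$, which is impossible. Hence $N_Y\subseteq\CH(B)\subseteq C$.

Let $F$ be the convex hull of $N_Y$ and of $a$ points of $C$ whose hull contains
$P\cap C$. It has $O(\sigma)$ vertices, so it is an intersection of $O(\sigma)$
closed halfspaces. A halfspace avoiding $F$ contains no point of $P\cap C$, and by
Lemma~\ref{lem:net}(ii) it contains at most $4t$ points of $Y$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a constant $K>16$ such that, if the load is at most $t$ and
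$|U|\geq K\sigma t$, then $\cover(t)$ classifies at least half of $U$.
\end{lemma}
\begin{proof}
Let $F$ be as in Lemma~\ref{lem:fence}. Its complement is a union of $O(\sigma)$
open halfspaces. Let $H$ be one of them. It contains at most $4t$ points of $U$, so
by Lemma~\ref{lem:net}(i) it avoids $N$, and hence $\CH(N)$. In other words, $H$ and
the complements of the members of $T$ have no common point. By Helly's theorem, at
most $d+1$ of these convex sets already have no common point. One of them is $H$,
because $\CH(N)\neq\varnothing$. So $H$ is covered by at most $d$ members of $T$.
We conclude that a subfamily $T'\subseteq T$ of size at most $c_2\sigma$ covers the
complement of $F$, for a constant $c_2$.

Call $p\in U$ \emph{good} if it lies in no member of $T'$ and has level at most
$\ell$. By \eqref{eq:test}, the first condition fails for at most
$16c_2\sigma t\leq|U|/4$ points, provided that $K\geq64c_2$. The levels of the
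points of $U$ sum to at most $16t\cdot c_1r=16c_1|U|$, so the second condition fails
for at most $|U|/4$ points. At least half of $U$ is therefore good.

For a good point $p$, let $G_p$ be the polytope obtained by removing from the box
every member of $T$ that does not contain $p$. All members of $T'$ are removed, so
\[
p\in G_p\subseteq F\subseteq C.
\]
Each vertex of $G_p$ is a corner. Its level is at most $\ell$, since a member of $T$
that contains it also contains $p$. Thus all vertices of $G_p$ are queried and
reported inside, and afterwards $p\in\CH(B)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, let $P\subseteq\R^d$ be a set of $n$ points, and let $C$ be a
convex body with separation price $\sigma$. The algorithm of Section~\ref{sec:alg}
is deterministic, runs in polynomial time on a real RAM, and finds $P\cap C$ with
$O(\sigma\log(2n/\sigma))$ queries.
\end{theorem}
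\begin{proof}
Let $r=|U|/t$ at the start of a round. Since $m=1$, the round makes $O(1+r)$ queries
by Lemmas~\ref{lem:greedy} and~\ref{lem:cover:cost}. Initially $r\leq1$, and a round
at most doubles $r$. If $r\geq K\sigma$, then step B is skipped by
Lemma~\ref{lem:cover}, and $r$ decreases. Hence $r\leq\min(n,2K\sigma)$ always.

Each round at least halves the product $|U|\,t$, so there are $O(\log n)$ rounds. If
$2^j\leq r<2^{j+1}$, then
\[
2^j\leq rt^2=|U|\,t=|U|^2/r\leq n^2/2^j .
\]
So at most $1+2\log(n/2^j)$ rounds have $r$ in this range. The total number of
queries is
\[
O\Bigl(\log n+\sum_{1\leq2^j\leq\min(n,2K\sigma)}2^j\log\frac{2n}{2^j}\Bigr)
=O\Bigl(\sigma\log\frac{2n}{\sigma}\Bigr).
\]
As for the running time, halfspaces cut out polynomially many subsets of a finite
set. These subsets, as well as centerpoints, convex hulls and corners, can be
computed in polynomial time.
\end{proof}

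\subsection{A matching lower bound}

\begin{theorem}\label{thm:lb:plane}
Let $d\geq2$, $k\geq3$, and let $n$ be a multiple of $k$. There is a set
$P\subseteq\R^d$ of $n$ points, with $h\leq2k$, such that every randomized algorithm
makes at least $k\log(1+n/k)$ queries in expectation, for some oracle and some body
with $\sigma\leq2k$.
\end{theorem}
\begin{proof}
Let $d=2$ and $s=n/k$. Take a regular $k$-gon $Q$. For $0\leq j\leq s$, let $p_{i,j}$
be the point at distance $j\eta$ from the midpoint of the $i$th edge, along the outer
normal. Let $P=\{p_{i,j}: j\geq1\}$. For $x\in\{0,\dots,s\}^k$, form $C_x$ by
attaching to the $i$th edge of $Q$ the triangle with apex $p_{i,x_i}$, for every $i$.
For small $\eta>0$ all these sets are convex, and $p_{i,j}\in C_x$ exactly when
$j\leq x_i$. The points lie on $k$ lines, so $h\leq2k$. The $k$ apexes show that
$a\leq k$. A halfplane that contains $p_{i,x_i+1}$ and avoids $C_x$ contains all
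$p_{i,j}$ with $j>x_i$, so $b\leq k$.

Consider a query $q\notin Q$. Either it lies in no $C_x$, or its membership in $C_x$
is a threshold condition on a single coordinate $x_i$. In both cases there is a
largest body of the family that misses $q$. Fix a halfplane that contains $q$ and
avoids this body, and let the oracle return it whenever $q$ is outside. Now each query
has at most two possible answers. A deterministic algorithm is then a binary tree in
which the $(s+1)^k$ bodies reach distinct leaves. Its average cost over $x$ is at least
$k\log(s+1)$. The same holds for the expected cost of a randomized algorithm. For
$d>2$, use the bodies $C_x\times[-1,1]^{d-2}$.
\end{proof}

\section{The index in all dimensions}

The dependence on $h$ does not deteriorate with the dimension. We use the
$\varepsilon$-net theorem for $\varepsilon=1/2$: a finite set system of VC-dimension
$\delta\geq1$ has a set of $O(\delta)$ elements that meets every range containing
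more than half of the elements \cite[Chapter~10]{Mat02}.

\begin{theorem}\label{thm:index}
For every $d$, there is a deterministic algorithm that finds $P\cap C$ with
$O(h\log(2n/h))$ queries. This is optimal by Theorem~\ref{thm:lb:plane}.
\end{theorem}
\begin{proof}
A subset of $P$ that is shattered by convex sets is in convex position. By the
Sauer--Shelah lemma, convex sets cut out at most $(10e)^h$ subsets from any $10h$
points of $P$. Differences of two convex sets thus cut out at most
$(10e)^{2h}<2^{10h}$ subsets, and their VC-dimension on $P$ is less than $10h$.

In each round, find by exhaustive search a smallest set $R\subseteq U$ that meets every
such difference containing more than half of $U$, and query all of $R$. We have
$|R|=O(\min(h,|U|))$. Let $D$ be the intersection of the complements of all halfspaces
returned so far. The unclassified points now lie in $D\setminus\CH(B)$, which is a
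difference of convex sets and contains no point of $R$. So $|U|$ is at least halved.
After $\lceil\log(n/h)\rceil$ rounds at most $h$ points remain, and the later rounds
cost $O(h)$ in total.
\end{proof}

\section{The separation price in higher dimensions}

\subsection{A lower bound}

We place one point of $P$ on each of about $\sigma^m$ faces of a polytope with few
vertices. The polytope is the Cayley embedding of $m$ polygons, and it can be sheared
without moving $P$. An algorithm cannot learn the shear exactly, so the only point of
such a face that it can find is the point of $P$.

\begin{theorem}\label{thm:lb:high}
Let $d\geq4$ and $k\geq3$. There is a set $P\subseteq\{0,\dots,mk^2\}^d$ of $n=k^m$
points such that every randomized algorithm makes at least $n$ queries in expectation,
for some oracle and some body $C\supseteq P$ with $\sigma\leq mk$.
\end{theorem}
\begin{proof}
Suppose first that $d=2m$, and write points as $(y,z)\in\R^{m+1}\times\R^{m-1}$. Let
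$e_1,\dots,e_{m+1}$ be the standard basis of $\R^{m+1}$, and let
$z_1,\dots,z_m\in\R^{m-1}$ be affinely independent points with sum zero. Let $F$ be the
convex hull of the $mk$ points
\[
v_{j,i}=\bigl(mi\,e_j+mi^2e_{m+1},\;z_j\bigr),\qquad 1\leq j\leq m,\quad1\leq i\leq k.
\]
It is full-dimensional since $k\geq3$. For $I=(i_1,\dots,i_m)\in\{1,\dots,k\}^m$, let
$f_I$ be the simplex with vertices $v_{1,i_1},\dots,v_{m,i_m}$. Its centroid is
\[
p_I=\bigl((i_1,\dots,i_m,\;i_1^2+\dots+i_m^2),\;0\bigr),
\]
and $P$ is the set of all these centroids.

Let $\alpha_I$ be the affine function on $\R^{m-1}$ with $\alpha_I(z_j)=mi_j^2$ for all
$j$. The affine function $y_{m+1}-2\sum_ji_jy_j+\alpha_I(z)$ takes the value
$m(i-i_j)^2$ at $v_{j,i}$. Hence $f_I$ is a face of $F$. Since the $z_j$ are affinely
independent, the points of $f_I$ have the form $(A_I(z),z)$ for an affine map $A_I$,
with $(A_I(0),0)=p_I$.

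Let $\Theta$ be a random $(m+1)\times(m-1)$ matrix with independent entries uniform in
$[0,1]$. Let $g(y,z)=(y+\Theta z,z)$ and $C=g(F)$. The map $g$ fixes $P$ pointwise, so
$P\subseteq C$ and $\sigma\leq mk$. A fixed point $q=(y,z)\neq p_I$ can lie on the face
$g(f_I)$ only if $z\neq0$ and $\Theta z=y-A_I(z)$. This event has probability zero.

Enumerate the closed halfspaces with rational coefficients. On a query outside $C$, the
oracle returns the first one that contains the query and avoids $C$. A deterministic
algorithm then has countably many possible sequences of answers, and so, over all
$\Theta$, countably many possible query points. Almost surely, none of these points
other than $p_I$ lies on $g(f_I)$, for any $I$.

By Lemma~\ref{lem:cert}, when the algorithm stops we have $p_I\in\CH(B)$. As
$B\subseteq C$ and $p_I$ lies on the face $g(f_I)$, some point of $B$ lies on this
face. So, almost surely, every $p_I$ is queried. For a randomized algorithm, average
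over its random choices and then fix $\Theta$. For odd $d$, the same proof applies to
$C\times[0,1]$ and $P\times\{0\}$.
\end{proof}

\begin{remark}
The proof uses the freedom of the oracle, as in the model of \cite{HJR}, to return a
halfspace that does not touch $C$. It says nothing about an oracle that is obliged to
reveal exact facets.
\end{remark}

\subsection{A matching algorithm for bounded spread}

\begin{definition}
Consider the simplices with vertices in $P$ that are full-dimensional in the affine
hull of $P$. The \emph{spread} $\Phi$ is the ratio between the largest and the smallest
of their volumes. Let $L=1+\log\Phi$.
\end{definition}

If $P\subseteq\{0,\dots,M\}^d$, then $\Phi\leq d!\,M^d$. To see this, apply a coordinate
projection that maps the affine hull of $P$ bijectively onto a coordinate subspace. In
particular, $L=O(\log n)$ for the point set of Theorem~\ref{thm:lb:high}.

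\subsubsection{Growing around a point}

The next operation certifies a scaled copy of the Macbeath region $C\cap(2p-C)$
\cite{Mac}. It relies on bases of maximum volume, which are the barycentric spanners of
\cite{AK}.

\begin{lemma}\label{lem:grow}
Given $p\in B$, there is an operation $\grow(p)$ that makes $O(\log n)$ queries, after
which every $p'\in P$ with $p\pm d^2(p'-p)\in C$ (for both signs) is classified.
\end{lemma}
\begin{proof}
Start with $X=\{p'-p: p'\in P,\ p'\neq p\}$, and repeat the following until $X$ is empty.

Split $X$ into layers $X_1,\dots,X_s$. The layer $X_i$ is chosen among the vectors that
are not in earlier layers, as a basis of their linear span with maximum volume. Then
$s\geq|X|/d$. By Cramer's rule, each vector in $X_i\cup\dots\cup X_s$ is a combination of
$X_i$ with coefficients in $[-1,1]$. It therefore lies in $d\cdot\CH(\pm X_i)$. Let
$j=\lceil s/2\rceil$, and query the at most $2d$ points $p\pm dx$, for $x\in X_j$.
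\begin{enumerate}[label=(\Alph*),nosep]
\item If all of them are inside, then $p+x\in\CH(B)$ for each
$x\in X_j\cup\dots\cup X_s$. Delete these vectors from $X$.
\item Otherwise, some returned halfspace $H$ contains one of the queries. This query
lies in $p+d^2\cdot\CH(\pm X_i)$ for every $i\leq j$. So each of $X_1,\dots,X_j$ has a
vector $x$ with $p+d^2x\in H$ or $p-d^2x\in H$. Delete these vectors from $X$.
\end{enumerate}
In both cases at least $s/2\geq|X|/(2d)$ vectors are deleted, so there are $O(\log n)$
repetitions. A vector $x$ with $p\pm d^2x\in C$ can be deleted only in case (A).
\end{proof}

\subsubsection{The algorithm}\label{sec:alg:high}

While $U\neq\varnothing$, the algorithm performs the following \emph{iteration}. It
queries a uniformly random point $p\in U$, and if $p\in C$ it runs $\grow(p)$. Then, if
$U$ is still nonempty, it runs \greedy{} once.

\subsubsection{Analysis}

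We first show that an affine function takes values of few different magnitudes on $P$.
Arguments of this type are familiar from \cite{FT}.

\begin{lemma}\label{lem:scales}
Let $W=(d+1)\Phi$. The positive values that an affine function $\lambda$ takes on $P$
are covered by $d+1$ intervals of the form $[x/W,x]$.
\end{lemma}
\begin{proof}
Cover the values greedily, from the largest down. If $d+1$ intervals do not suffice, we
obtain $p_1,\dots,p_{d+2}\in P$ with $\lambda(p_i)>W\lambda(p_{i+1})>0$ for all
$i\leq d+1$. These points are affinely dependent. Let $i$ be the largest index such that
$p_i$ is an affine combination of the later points. The later points are affinely
independent, and we may extend them by points of $P$ to a basis of the affine hull of $P$.
By Cramer's rule, the coefficients of $p_i$ are ratios of volumes, so they are at most
$\Phi$ in absolute value. Thus $\lambda(p_i)\leq(d+1)\Phi\,\lambda(p_{i+1})$, a
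contradiction.
\end{proof}

\begin{lemma}\label{lem:calls}
The algorithm runs \grow{} at most $O(a^mL^d)$ times.
\end{lemma}
\begin{proof}
Take $a$ points of $C$ whose hull contains $P\cap C$. By the upper bound theorem
\cite{Mat02}, this hull has a triangulation with $O(a^m)$ simplices. Fix one such simplex
$\Delta$. It has at most $d+1$ barycentric coordinates $\lambda_i$, and each of them
extends to an affine function on $\R^d$.

Let $\rho=1+1/d^2$. The \emph{signature} of $p\in P\cap\Delta$ records, for each $i$,
either that $\lambda_i(p)=0$, or the integer $\lfloor\log_\rho\lambda_i(p)\rfloor$. By
Lemma~\ref{lem:scales}, each entry has $O(L)$ possible values. Some coordinate of $p$ is at
least $1/(d+1)$, and its entry has $O(1)$ possible values. So there are $O(L^d)$
signatures.

If $p$ and $p'$ have the same signature, then
$|\lambda_i(p')-\lambda_i(p)|\leq\lambda_i(p)/d^2$ for all $i$. Hence
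$p\pm d^2(p'-p)\in\Delta\subseteq C$, and $p'$ is classified after $\grow(p)$. The
algorithm picks only unclassified points, so it runs \grow{} at most once for each simplex
and signature.
\end{proof}

\begin{theorem}\label{thm:spread}
For every $d$, the algorithm of Section~\ref{sec:alg:high} finds $P\cap C$ with
$O(\sigma^{\lfloor d/2\rfloor}L^d\log n)$ queries in expectation. For points with integer
coordinates bounded by $n^{O(1)}$, this is $O(\sigma^{\lfloor d/2\rfloor}\log^{d+1}n)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:grow} and~\ref{lem:calls}, the calls to \grow{} cost $O(a^mL^d\log n)$
in total. Apart from them, an iteration makes at most two queries.

Group the iterations into epochs. An epoch that starts with $U=U_0$ and load $t$ ends with
the first iteration after which $|U|\leq|U_0|/2$ or the load is at most $t/2$. There are
$O(\log n)$ epochs.

Suppose that $|U_0|\leq4bt$. In all iterations of the epoch but the last, \greedy{} is run
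with load greater than $t/2$. By Lemma~\ref{lem:greedy}, the epoch has $O((1+b)^m)$
iterations.

Suppose that $|U_0|>4bt$. Every iteration of the epoch starts with $|U|>2bt$. By
\eqref{eq:out}, it runs \grow{} with probability at least $1/2$, conditioned on the past. By
Lemma~\ref{lem:calls}, all epochs of this kind together have $O(a^mL^d)$ iterations in
expectation.
\end{proof}

\subsection{Arbitrary point sets}

Without a bound on the spread, we use Matou\v{s}ek's partition theorem \cite{Mat92a}. For a
finite $U\subseteq\R^d$ and an integer $2\leq s<|U|$, it partitions $U$ into classes of size
between $s$ and $2s$. Each class lies in a relatively open simplex, possibly unbounded or of
lower dimension. Every hyperplane \emph{crosses} (meets without containing)
$O((|U|/s)^{1-1/d})$ of these simplices.

\begin{theorem}\label{thm:poly}
For every $d$, there is a deterministic algorithm that finds $P\cap C$ with
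$O(\sigma^{d\lfloor d/2\rfloor}\log n)$ queries.
\end{theorem}
\begin{proof}
The algorithm keeps a parameter $r$, initially $2$. If $|U|\leq2r$, it queries all of $U$ and
stops. Otherwise, it computes a partition with $s=\lceil|U|/r\rceil$. For each class, it
queries a centerpoint of the class, and the $O(1)$ vertices of the closure of its simplex
clipped to a box containing $U$. This takes $O(r)$ queries. If fewer than $|U|/(2d+2)$ points
were classified, it doubles $r$. It then repeats.

Let $F\subseteq C$ be a polytope with $a$ vertices that contains $P\cap C$. It is an
intersection of $O(\sigma^m)$ closed halfspaces. The set $P\setminus C$ is covered by $b$
halfspaces avoiding $C$, which we may take to be closed. The classes whose simplices are
crossed by the boundary of one of all these halfspaces contain $O(\sigma^mr^{-1/d}|U|)$
points. This is at most $|U|/2$ once $r$ exceeds a suitable constant times $\sigma^{dm}$.

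An uncrossed simplex lies entirely in each of these closed halfspaces that it meets. If its
class has a point of $C$, then the closure of the simplex lies in $F$, and the whole class
gets classified. Otherwise, the simplex avoids $C$. The centerpoint is then outside, and at
least a $1/(d+1)$ fraction of the class gets classified. So $r$ stops doubling at
$O(\sigma^{dm})$. The rounds that double $r$ cost $O(\sigma^{dm})$ in total, and there are
$O(\log n)$ other rounds.
\end{proof}

\section{Conclusion and open problems}

The query complexity is $\Theta(\sigma\log(2n/\sigma))$ in two and three dimensions, and
$\Theta(h\log(2n/h))$ in every dimension. For $d\geq4$ and polynomial spread, the exponent of
$\sigma$ is exactly $\lfloor d/2\rfloor$. The following questions remain.

\begin{enumerate}[label=(\Alph*)]
\item Can the dependence on the spread be removed from Theorem~\ref{thm:spread}? For arbitrary
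real points and $d\geq4$, we have only shown that the exponent of $\sigma$ lies between
$\lfloor d/2\rfloor$ and $d\lfloor d/2\rfloor$. The spread enters only through
Lemma~\ref{lem:scales}.
\item For $d\geq4$, can the bound of Theorem~\ref{thm:index} be attained in deterministic
polynomial time?
\item Can the algorithm of Theorem~\ref{thm:main} be implemented in near-linear time?
\end{enumerate}

\end{document}
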